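\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[textwidth=15cm,textheight=21cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\edge}{{\rm e}}

\title{Normalized solutions of NLS equations on metric graphs with arbitrary $L^2$-supercritical localized nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a necessary and sufficient condition for a nonlinear Schr\"odinger equation on a noncompact metric graph, with a nonlinearity $f$ localized on the compact core, to have a positive solution of every mass. If $f$ is continuous and odd, $f(s)=o(s^3)$ at the origin, and its primitive $F$ is bounded from below, the condition is $\limsup_{s\to\infty}F(s)/s^6=+\infty$. It is also equivalent to the existence, for every mass, of solutions with arbitrarily large energy and frequency. No monotonicity, Ambrosetti--Rabinowitz condition or upper bound on the growth is assumed. The existence results extend to graphs with infinitely many edges.
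\end{abstract}

\medskip
{\small\noindent Keywords: Nonlinear Schr\"odinger equations; Normalized solutions; Metric graphs; General nonlinearities; Morse index.}

\section{Introduction and main results}\label{intro}

We study solutions of prescribed mass of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
-u''+\lambda u=\kappa(x)f(u)
\end{equation}
on a metric graph $\cG$, with Kirchhoff conditions at the vertices. The frequency $\lambda$ is unknown, $\kappa$ is the characteristic function of a compact subgraph $\cK$, and $f:\R\to\R$ is continuous and odd. Writing $F(s)=\int_0^sf$, these \emph{normalized solutions} are the critical points of
\[
E(u)=\frac12\int_{\cG}|u'|^2\,dx-\int_{\cK}F(u)\,dx
\]
among the functions of mass $\int_{\cG}u^2\,dx=\mu>0$.

Most of the literature concerns $f(s)=|s|^{p-2}s$ on a noncompact graph with finitely many edges, $\cK$ being its compact core, that is, the union of the bounded edges. For $p\le6$ we refer to \cite{T,ST,DT}. For $p>6$, Borthwick, Chang, Jeanjean and Soave \cite[Theorem 1.1]{BCJS} proved that for every $\mu>0$ there is a positive solution with $\lambda>0$ and positive energy. As in the compact case \cite{CJS}, their proof combines a monotonicity trick carrying Morse index information with a blow-up analysis. Under the same assumptions, Carrillo, Galant, Jeanjean and Troestler \cite{CGJT} obtained infinitely many solutions, using the blow-up analysis of \cite{CDGJT}. Further noncompact graphs are treated in \cite{BB}, decaying potentials in \cite{PG}, and powers acting on the whole graph in \cite{DJS}. For multiplicity on compact graphs see \cite{GW,SZ}.

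General supercritical nonlinearities have been studied mainly in $\R^N$, under structural assumptions. These are inequalities of Ambrosetti--Rabinowitz type in \cite{J}, monotonicity conditions in \cite{JL,BM}, and power-like asymptotics in \cite{JZZ}. On compact graphs, \cite{GW} treats nonlinearities suited to the Nehari--Pankov method. Our purpose is to show that for \eqref{nls} no assumption of this kind is needed, and to identify the exact growth condition.

\subsection*{Basic notations and main results}

Unless otherwise stated, $\cG$ is any connected metric graph whose vertices have finite degree. It may have infinitely many edges, and some edges may be half-lines. The set $\cK$ is a non-empty union of finitely many bounded edges. We denote by $L$ its total length and by $\ell$ the length of its shortest edge. The space $H^1(\cG)$ consists of the continuous functions $u:\cG\to\R$ which are $H^1$ on each edge and satisfy $u,u'\in L^2(\cG)$. We write $\|\cdot\|_2$ for the norm of $L^2(\cG)$. A \emph{solution} of \eqref{nls} is a function $u\in H^1(\cG)$ such that
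\[
\int_{\cG}(u'\varphi'+\lambda u\varphi)\,dx=\int_{\cK}f(u)\varphi\,dx\qquad\forall\varphi\in H^1(\cG).
\]
It is $C^2$ on each edge, and its outgoing derivatives at any vertex add up to zero.

In the setting of \cite{BCJS}, our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cG$ be a noncompact graph with finitely many edges and non-empty compact core $\cK$. Let $f$ be continuous and odd, with $f(s)=o(s^3)$ as $s\to0$ and
\begin{equation}\label{lower}
\liminf_{s\to+\infty}F(s)/s^6>-\infty.
\end{equation}
Then the following statements are equivalent.
\begin{itemize}
\item[(a)] $\limsup_{s\to+\infty}F(s)/s^6=+\infty$.
\item[(b)] For every $\mu>0$, \eqref{nls} has a positive solution of mass $\mu$ with $\lambda>0$ and $E(u)>0$.
\item[(c)] For every $\mu>0$, \eqref{nls} has solutions $(u_k,\lambda_k)$ of mass $\mu$ with $\lambda_k\to+\infty$ and $E(u_k)\to+\infty$.
\item[(d)] Equation \eqref{nls} has non-trivial solutions with $\lambda\ge0$ and arbitrarily small mass.
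\end{itemize}
\end{theorem}

Condition \eqref{lower} is automatic if $f\ge0$ on $(0,+\infty)$. For $f(s)=|s|^{p-2}s$ with $p>6$, statement (b) is \cite[Theorem 1.1]{BCJS}, and (c) gives the multiplicity found in \cite{CGJT}. The theorem applies equally to
\[
f(s)=s^5\log(1+|s|),\qquad f(s)=s^3(e^{s^2}-1),\qquad f(s)=|s|^{r-2}s+|s|^{p-2}s\quad(4<r\le6<p).
\]
It also applies to $F(s)=s^8\sin^2s$, for which $f$ changes sign infinitely often and $\liminf F(s)/s^6=0$.

The existence statements hold in greater generality. At infinity they only require the problem to be $L^2$-supercritical in the variational sense:
\begin{equation}\label{S}\tag{S}
\inf\{E(u):\ u\in H^1(\cG),\ \|u\|_2^2\le\nu\}=-\infty\qquad\text{for every }\nu>0.
\end{equation}
Under \eqref{lower} this is equivalent to (a), see Lemma \ref{lem:equiv}. For positive solutions we also need a condition on the graph. We call $\psi\in H^1(\cG)$ \emph{harmonic outside $\cK$} if $\int_\cG\psi'\varphi'\,dx=0$ for all $\varphi\in H^1(\cG)$ vanishing on $\cK$. The condition is
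\begin{equation}\label{H}\tag{H}
\text{no positive function in $H^1(\cG)$ is harmonic outside $\cK$.}
\end{equation}
It holds whenever $\cG$ has a half-line. Since constants are harmonic, it forces $\cG$ to have infinite length.

\begin{theorem}\label{thm:pos}
Let $f$ be continuous and odd, with $\liminf_{s\to0^+}f(s)/s>-\infty$. Assume \eqref{S} and \eqref{H}, and set
\[
a:=\inf_{s>0}\ \frac1{s^4}\max_{[0,s]}F\ \in[0,+\infty).
\]
For every $\mu>0$ with $8aL\mu<1$, hence for every $\mu>0$ if $a=0$, equation \eqref{nls} has a positive solution $u$ of mass $\mu$ with $\lambda>0$ and $E(u)>0$. Each edge of $\cK$ is the union of at most four intervals on which $u$ is monotone.
\end{theorem}

In particular, if \eqref{H} holds and $f\ge0$ on $(0,+\infty)$, there are positive solutions of every mass as soon as
\[
\liminf_{s\to0^+}\frac{F(s)}{s^4}=0\qquad\text{and}\qquad\limsup_{s\to+\infty}\frac{F(s)}{s^6}=+\infty.
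\]
For multiplicity, nothing is required at the origin or of the graph, which may also be compact.

\begin{theorem}\label{thm:mult}
Let $f$ be continuous and odd. If \eqref{S} holds, then for every $\mu>0$ equation \eqref{nls} has solutions $(u_k,\lambda_k)$ of mass $\mu$ with $\lambda_k\to+\infty$ and $E(u_k)\to+\infty$. Under \eqref{lower}, the converse is also true.
\end{theorem}

Neither the restriction involving $a$ nor assumption \eqref{H} can be removed from Theorem \ref{thm:pos}.

\begin{proposition}\label{prop:sharp}
Let $p>6$.
\begin{itemize}
\item[(i)] If $\cG=\R$, $\cK=[0,L]$ and $f(s)=s^3+|s|^{p-2}s$, the masses of the positive solutions are bounded.
\item[(ii)] If \eqref{H} fails and $f(s)=|s|^{p-2}s$, the masses of the solutions having the properties listed in Theorem \ref{thm:pos} are bounded.
\item[(iii)] The cubic grid with vertex set $\mathbb{Z}^d$ satisfies \eqref{H} if and only if $d\le4$.
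\end{itemize}
\end{proposition}

The role of the exponent $4$ for localized nonlinearities was found in \cite{T,ST}. Point (ii) is an analogue of the obstruction caused by zero-energy states in \cite{PG}.

We now describe the proofs. Under \eqref{S} alone there is no limit equation on which to base a blow-up analysis. We therefore switch the nonlinearity off above a height $\sigma$, and replace the constraint by a penalization of the mass, a device used in \cite{BES} (see also \cite{BM} for the related use of $L^2$-balls). The resulting functional is coercive, but it retains the min-max geometry. Classical theory then gives critical points with bounded Morse index, and no monotonicity trick is needed.

The issue is to choose $\sigma$ so that these critical points do not reach it. The idea of deriving a priori bounds from the Morse index goes back to \cite{BL}, and is central in \cite{CJS,BCJS}. Here the index only serves to bound the number of oscillations on each edge. The first integral of the equation then shows that a critical point of height $\sigma$ has frequency close to $2F(\sigma)/\sigma^2$, and bounds its kinetic energy by an explicit integral. Condition \eqref{S} provides heights for which this integral is small compared with the frequency. A critical point reaching such a height has negative energy, whereas the min-max levels are positive.

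\begin{remark}
The proof of Theorem \ref{thm:pos} uses \eqref{S} only for $\nu=\theta\min\{\mu,1\}$, where $\theta>0$ depends on $\cG$ and $\cK$ alone. We do not know whether it would suffice to assume it for $\nu=\mu$.
\end{remark}

\begin{remark}
Our argument relies on the equation being autonomous on each edge of $\cK$, so it does not cover the potentials of \cite{PG}. The energies of our solutions are limits of min-max levels of truncated functionals. We do not claim that the mountain pass level of $E$ itself is attained under \eqref{S} alone.
\end{remark}

Section \ref{sec:pre} draws the consequences of \eqref{S} and recalls the min-max theorem we use. Section \ref{sec:appr} deals with the approximating problems. In Section \ref{sec:ex} we remove the truncation and prove Theorems \ref{thm:pos} and \ref{thm:mult}. Theorem \ref{thm:main} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:end}.

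\section{Some preliminary results}\label{sec:pre}

Integrating $(u^2)'$ along an edge gives
\begin{equation}\label{GN1}
\max_{\cK}u^2\le\ell^{-1}\|u\|_2^2+2\|u\|_2\|u'\|_2.
\end{equation}
If $\cG$ has infinite length, then $\inf|u|=0$, and integrating along simple paths gives
\begin{equation}\label{GN2}
\|u\|_{L^\infty(\cG)}^4\le4\|u\|_2^2\|u'\|_2^2.
\end{equation}

\begin{lemma}\label{lem:out}
Let $\lambda\ge0$, and let $u\in H^1(\cG)$ satisfy $\int_\cG(u'\varphi'+\lambda u\varphi)\,dx=0$ for all $\varphi\in H^1(\cG)$ vanishing on $\cK$. Set $m=\max_\cK|u|$. Then $|u|\le m$ on $\cG$, and
\[
\int_{\cG\setminus\cK}(|u'|^2+\lambda u^2)\,dx\le C_\cG(1+\sqrt\lambda)\,m^2,
\]
where $C_\cG$ depends only on $\cG$ and $\cK$.
\end{lemma}

\begin{proof}
Testing with $(\pm u-m)^+$ shows that these functions are constant, hence zero. Next, finitely many edges outside $\cK$ have an endpoint in $\cK$. Fix $r_0>0$ smaller than half the length of each of them. Let $v$ equal $u$ on $\cK$, go linearly to zero over a length $r_0/(1+\sqrt\lambda)$ from each such endpoint, and vanish elsewhere. Testing with $u-v$ shows that the integral is at most the corresponding one for $v$, which satisfies the bound.
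\end{proof}

If moreover $u$ is $C^1$ on each edge and satisfies the Kirchhoff conditions, it follows that at a point where $|u|=m$ the derivative of $u$ vanishes along every edge containing that point.

The next lemma selects the heights at which we shall truncate.

\begin{lemma}\label{lem:heights}
Assume \eqref{S} and let $\nu>0$. There are arbitrarily large $\Lambda$, and corresponding $\sigma>1$, such that
\begin{equation}\label{good}
2F(\sigma)=\Lambda\sigma^2,\qquad 2F(s)\le\Lambda s^2\ \text{ on }[1,\sigma],\qquad\int_1^\sigma q(s)\,ds\le\nu\Lambda,
\end{equation}
where $q(s):=\sqrt{2\Lambda s^2-2F(s)}$. Moreover $\sigma\to+\infty$ as $\Lambda\to+\infty$, and
\begin{equation}\label{good2}
q(s)\ge\sqrt\Lambda\,s\ \text{ on }[1,\sigma],\qquad\sigma^2\le1+2\nu\sqrt\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\nu\le\ell$. Let $C_0=2L\max_{[0,1]}|F|$. Take $u\ge0$ with $\|u\|_2^2\le\nu$ and $2E(u)<-C_0$. Then $2\int_\cK F(u)>C_0$, so that $m:=\max_\cK u>1$ and
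\[
\Lambda:=\max_{s\in[1,m]}F(s)/s^2>0.
\]
Thus $q$ is well defined on $[1,m]$, and
\begin{equation}\label{action}
\int_\cK|u'|^2\,dx+\int_{\cK\cap\{u>1\}}q(u)^2\,dx\le2E(u)+C_0+2\Lambda\nu.
\end{equation}
The left-hand side is nonnegative, so $\Lambda\to+\infty$ as $E(u)\to-\infty$.

Since $\nu\le\ell$, every edge of $\cK$ contains a point where $u\le1$. Hence $u$ takes all the values in $[1,m]$ on some edge of $\cK$. As $|u'|^2+q(u)^2\ge2q(u)|u'|$, \eqref{action} gives $\int_1^mq\le\nu\Lambda$. For $\Lambda>2F(1)$, let $\sigma$ be the first point of $(1,m)$ at which $2F(s)/s^2=\Lambda$. Then \eqref{good} holds, and the other assertions follow from it.
\end{proof}

\begin{lemma}\label{lem:equiv}
Condition \eqref{S} implies $\limsup_{s\to+\infty}F(s)/s^6=+\infty$. Under \eqref{lower}, the converse holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:heights}, $2F(\sigma)/\sigma^6\ge\Lambda/(1+2\nu\sqrt\Lambda)^2\to1/(4\nu^2)$, and $\nu$ is arbitrary.

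Conversely, \eqref{lower} gives $F(s)\ge-C(1+s^6)$ for all $s$. For large $s$ set $d=\nu/(3s^2)$. Let $u$ equal $s$ on an interval of length $d$ inside an edge of $\cK$, decrease linearly to $0$ on two adjacent intervals of length $d$, and vanish elsewhere. Then $\|u\|_2^2\le\nu$ and
\[
E(u)\le\frac{3s^4}{\nu}-\frac{\nu}{3s^2}\big(F(s)-2C(1+s^6)\big).
\]
This tends to $-\infty$ along any sequence $s\to+\infty$ on which $F(s)/s^6\to+\infty$.
\end{proof}

We now construct the maps which will provide the min-max geometry. Let $Q=[-1,1]^k$.

\begin{lemma}\label{lem:maps}
Assume \eqref{S}, and let $k\ge1$ and $\mu,\tau>0$. There is an odd continuous map $\gamma_0:Q\to H^1(\cG)$, vanishing only at $t=0$, whose values are supported in $\cK$ and have mass at most $\mu$, such that
\[
E(\gamma_0(t))<0\quad\text{and}\quad\|\gamma_0(t)'\|_2^2>\tau\qquad\forall t\in\partial Q.
\]
If $k=1$, then $\gamma_0(t)\ge0$ for $t\ge0$.
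\end{lemma}

\begin{proof}
Fix $\nu$ with $10k^2\nu\le\min\{\mu,\ell\}$, and take $\Lambda,\sigma,q$ from Lemma \ref{lem:heights}. Define a nondecreasing function $\phi:\R\to[0,\sigma]$ as follows. It vanishes on $(-\infty,0]$ and equals $x/\nu$ on $[0,\nu]$. It then solves $\phi'=q(\phi)$ up to the point $x_1$ where it reaches $\sigma$, and it equals $\sigma$ afterwards. By \eqref{good} and \eqref{good2},
\[
x_1-\nu\le\int_\nu^{x_1}\phi^2\,dx=\int_1^\sigma\frac{s^2}{q(s)}\,ds\le\frac1\Lambda\int_1^\sigma q(s)\,ds\le\nu.
\]
Let $r=x_1+3k\nu/\sigma^2\le5k\nu$, and set
\[
w_t(x)={\rm sgn}(t)\,\phi(|t|r-|x|),\qquad t\in[-1,1].
\]
The map $t\mapsto w_t\in H^1(\R)$ is odd and continuous. Each $w_t$ is supported in $[-r,r]$ and has mass at most $10k\nu$.

Consider the energy density $\frac12|w_t'|^2-F(w_t)$. The set $\{|w_t|\le1\}$ contributes at most a constant $C_\nu$ independent of $\Lambda$ and $t$. On $\{1<|w_t|<\sigma\}$ the density equals $q(|w_t|)^2-\Lambda w_t^2$, so this set contributes at most $2\int_1^\sigma q\le2\nu\Lambda$. On $\{|w_t|=\sigma\}$ the density is $-\Lambda\sigma^2/2<0$, and for $|t|=1$ this set contributes $-3k\nu\Lambda$.

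Choose $k$ non-overlapping intervals of length $2r$ in an edge of $\cK$. Let $\gamma_0(t)$ be a translate of $w_{t_i}$ on the $i$-th interval, and zero elsewhere. Its mass is at most $\mu$, and on $\partial Q$
\[
E(\gamma_0(t))\le k(C_\nu+2\nu\Lambda)-3k\nu\Lambda=k(C_\nu-\nu\Lambda).
\]
By \eqref{GN1}, $E$ is bounded on $\{\|u\|_2^2\le\mu,\ \|u'\|_2^2\le\tau\}$. It therefore suffices to take $\Lambda$ large.
\end{proof}

Finally, we recall the classical upper bound on the Morse index at a min-max level, see \cite{LS} and \cite[Chapter 10]{Gh}.

\begin{theorem}\label{thm:index}
Let $X$ be a Hilbert space. Let $\Phi\in C^2(X)$ satisfy the Palais--Smale condition and have Fredholm second derivative at each critical point. Let $D_0\subset D\subset\R^k$ be non-empty compact sets, let $\gamma_0\in C(D,X)$, and set $\Gamma=\{\gamma\in C(D,X):\gamma=\gamma_0\text{ on }D_0\}$. If
\[
c:=\inf_{\gamma\in\Gamma}\max_D\Phi\circ\gamma>\max_{D_0}\Phi\circ\gamma_0,
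\]
then $\Phi$ has a critical point at level $c$ with Morse index at most $k$.

The same holds if $\Phi$ is even, $D$ and $D_0$ are symmetric, $\gamma_0$ and the elements of $\Gamma$ are required to be odd and nowhere zero, and in addition $c>\Phi(0)$.
\end{theorem}

The second statement is the version for free group actions, applied on $X\setminus\{0\}$. This manifold is made complete by a radial conformal change of the metric near the origin, which does not affect the level $c>\Phi(0)$.

\section{Min-max solutions for approximating problems}\label{sec:appr}

Fix $\mu,\sigma>0$. For $\eps\in(0,1)$ choose odd functions $f_\eps\in C_c^\infty((-\sigma,\sigma)\setminus\{0\})$ which are uniformly bounded and converge to $f$ locally uniformly in $(-\sigma,\sigma)$ as $\eps\to0$. Their primitives $F_\eps$, with $F_\eps(0)=0$, converge to $F(\min\{|s|,\sigma\})$ uniformly on $\R$. On the whole space $H^1(\cG)$ we define
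\[
\Phi_\eps(u)=\frac12\|u'\|_2^2-\int_\cK F_\eps(u)\,dx+g_\eps(\|u\|_2^2),\qquad g_\eps(t)=\eps t+\frac1\eps\big((t-\mu)^+\big)^3.
\]
We define $\Phi_\eps^+$ in the same way, with $F_\eps(u^+)$ in place of $F_\eps(u)$. Both functionals are $C^2$ and coercive. A critical point of $\Phi_\eps$ solves
\begin{equation}\label{eqeps}
-u''+\lambda u=\kappa f_\eps(u),\qquad\lambda=2g_\eps'(\|u\|_2^2)\ge2\eps.
\end{equation}
A critical point of $\Phi_\eps^+$ is nonnegative, as one sees by testing with $u^-$, so it solves \eqref{eqeps} too.

The Palais--Smale condition holds. Indeed, a Palais--Smale sequence is bounded. Along a subsequence the corresponding values of $\lambda$ have a positive limit and the nonlinear terms converge uniformly on $\cK$, which gives strong convergence. Moreover, the second derivative is the sum of a coercive form and a compact one. Hence Theorem \ref{thm:index} is available for both functionals.

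As $\eps\to0$ we obtain objects of the following kind.

\begin{definition}\label{def:trunc}
A pair $(u,\lambda)\in H^1(\cG)\times[0,+\infty)$ is a \emph{$(\sigma,N)$-solution} if:
\begin{itemize}
\item[(i)] $|u|\le\sigma$ and $\|u\|_2^2\le\mu$, with $\|u\|_2^2=\mu$ if $\lambda>0$;
\item[(ii)] there is $\xi\in L^\infty(\cK)$, equal to $f(u)$ a.e.\ on $\cK\cap\{|u|<\sigma\}$, such that $\int_\cG(u'\varphi'+\lambda u\varphi)\,dx=\int_\cK\xi\varphi\,dx$ for all $\varphi\in H^1(\cG)$;
\item[(iii)] each edge $\edge$ of $\cK$ is the union of at most $N$ intervals on which $u$ is monotone, and there is a constant $h_\edge$ such that
\begin{equation}\label{first}
|u'|^2=\lambda u^2-2F(u)+h_\edge\qquad\text{on }\edge.
\end{equation}
\end{itemize}
\end{definition}

By (ii), $u$ is $C^1$ on each edge and satisfies the Kirchhoff conditions, and Lemma \ref{lem:out} applies to it. If $\max_\cK|u|<\sigma$, then $u$ solves \eqref{nls}.

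\begin{proposition}\label{prop:limit}
Suppose that for all small $\eps$ the functional $\Phi_\eps$ has a critical point $u_\eps$ with Morse index at most $k$ and level in a fixed interval $[c_1,c_2]$. Then there is a $(\sigma,k+3)$-solution with $E(u)\in[c_1,c_2]$. The same holds for $\Phi_\eps^+$, and in that case $u\ge0$.
\end{proposition}

\begin{proof}
Let $\lambda_\eps$ be given by \eqref{eqeps}. Testing with $(\pm u_\eps-\sigma)^+$ gives $|u_\eps|\le\sigma$. Since the $F_\eps$ are uniformly bounded, so are $\|u_\eps'\|_2$ and $g_\eps(\|u_\eps\|_2^2)$. In particular $\limsup\|u_\eps\|_2^2\le\mu$. Moreover,
\begin{equation}\label{nehari}
\|u_\eps'\|_2^2+\lambda_\eps\|u_\eps\|_2^2=\int_\cK f_\eps(u_\eps)u_\eps\,dx\le C.
\end{equation}
Either $\lambda_\eps=2\eps$ or $\|u_\eps\|_2^2>\mu$. Hence $\lambda_\eps$ is bounded, and
\[
0\le g_\eps(\|u_\eps\|_2^2)\le\eps\|u_\eps\|_2^2+\frac{\lambda_\eps}6(\|u_\eps\|_2^2-\mu)^+\to0.
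\]

Along a subsequence, $\lambda_\eps\to\lambda\ge0$, $u_\eps\rightharpoonup u$ in $H^1(\cG)$, and $f_\eps(u_\eps)\to\xi$ weakly-$*$ in $L^\infty(\cK)$. As $u_\eps''$ is uniformly bounded, $u_\eps\to u$ in $C^1$ on each edge of $\cK$. This gives (ii). It also gives \eqref{first}, because $|u_\eps'|^2-\lambda_\eps u_\eps^2+2F_\eps(u_\eps)$ is constant on each such edge.

The integral in \eqref{nehari} tends to $\int_\cK\xi u=\|u'\|_2^2+\lambda\|u\|_2^2$. By weak lower semicontinuity, $\|u_\eps'\|_2\to\|u'\|_2$, so the critical levels tend to $E(u)$. If $\lambda>0$, then also $\|u_\eps\|_2\to\|u\|_2$, and $\|u_\eps\|_2^2>\mu$ for small $\eps$. This proves (i).

It remains to count the intervals of monotonicity. On the hyperplane $\{\varphi:\int_\cG u_\eps\varphi=0\}$, the second derivative of the functional at $u_\eps$ coincides with
\[
\int_\cG\Big(|\varphi'|^2+\big(\lambda_\eps-\kappa f_\eps'(u_\eps)\big)\varphi^2\Big)\,dx.
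\]
This form therefore has index at most $k+1$ on $H^1(\cG)$. If $u_\eps$ is not constant on an edge $\edge\subset\cK$, then $u_\eps'$ is a non-trivial solution of $-v''+(\lambda_\eps-f_\eps'(u_\eps))v=0$ on $\edge$. If it has $z$ interior zeros, Sturm's theorem gives at least $z-1$ negative Dirichlet eigenvalues on $\edge$. Hence $z\le k+2$, and $\edge$ is the union of at most $k+3$ intervals on which $u_\eps$ is monotone. This property passes to uniform limits.
\end{proof}

\section{Proof of Theorems \ref{thm:pos} and \ref{thm:mult}}\label{sec:ex}

The mass $\mu$ remains fixed. We first bound the constants in \eqref{first}.

\begin{lemma}\label{lem:h}
For every $N$ there are $R,C>0$ such that, for all $\sigma>R$, every $(\sigma,N)$-solution satisfies $|h_\edge|\le C$ on each edge of $\cK$.
\end{lemma}

\begin{proof}
Let $\delta=\ell/(4N)$ and $R=\sqrt{\mu/\delta}$. The edge $\edge$ contains an interval of length $2\delta$ on which $u$ is monotone and of one sign, say $u\ge0$. The half on which $u$ is larger carries mass at most $\mu$. Hence $0\le u\le R$ on the other half, which we identify with $[0,\delta]$. There $-u''+\lambda u=f(u)$.

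At some point of $[0,\delta]$ we have $|u'|\le R/\delta$. Since $\lambda\ge0$, \eqref{first} gives
\[
h_\edge\le R^2/\delta^2+2\max_{[0,R]}|F|.
\]
Next, multiplying the equation by $\sin(\pi x/\delta)$ and integrating,
\[
\Big(\lambda+\frac{\pi^2}{\delta^2}\Big)\int_0^\delta u\sin\frac{\pi x}\delta\,dx=\int_0^\delta f(u)\sin\frac{\pi x}\delta\,dx+\frac\pi\delta\big(u(0)+u(\delta)\big).
\]
Thus $\lambda\min_{[0,\delta]}u\le C'$, with $C'$ independent of $\sigma$ and of the solution. Evaluating \eqref{first} at the minimum point gives $h_\edge\ge-C'R-2\max_{[0,R]}|F|$.
\end{proof}

The following estimate is the key step.

\begin{proposition}\label{prop:key}
Assume \eqref{S} and fix $N$. There are arbitrarily large $\sigma$ such that every $(\sigma,N)$-solution with $E(u)\ge0$ satisfies $\max_\cK|u|<\sigma$, and hence solves \eqref{nls}.
\end{proposition}

\begin{proof}
Let $n$ be the number of edges of $\cK$. Fix $\nu\in(0,1]$ with
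\begin{equation}\label{nu}
(4nN+3C_\cG)\,\nu<\mu/2,
\end{equation}
and take $\Lambda,\sigma,q$ from Lemma \ref{lem:heights}, with $\Lambda$ large. Below, $C$ denotes constants independent of $\Lambda$ and of the solution.

Suppose that $E(u)\ge0$ and that $|u|=\sigma$ at a point of an edge $\edge\subset\cK$. The derivative vanishes at that point, so \eqref{first} and \eqref{good} give $(\lambda-\Lambda)\sigma^2=-h_\edge$. By Lemma \ref{lem:h},
\[
\Lambda/2\le\lambda\le2\Lambda.
\]
In particular $\|u\|_2^2=\mu$. Integrating \eqref{first} over $\cK$, and writing $|\edge|$ for the length of $\edge$, we obtain
\begin{equation}\label{identity}
2E(u)+\lambda\mu=2\int_\cK|u'|^2\,dx+\int_{\cG\setminus\cK}(|u'|^2+\lambda u^2)\,dx-\sum_{\edge\subset\cK}h_\edge|\edge|.
\end{equation}

By \eqref{first}, on $\cK$ we have $|u'|\le q(|u|)+C$ where $|u|\ge1$, and $|u'|\le C\sqrt\Lambda$ where $|u|\le1$. On an interval $I$ of monotonicity, the change of variable $s=u(x)$, together with \eqref{good} and \eqref{good2}, gives
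\[
\int_I|u'|^2\,dx\le2\int_1^\sigma(q(s)+C)\,ds+C\sqrt\Lambda\le2\nu\Lambda+C\sqrt\Lambda.
\]
The set $\cK$ is covered by at most $nN$ such intervals. Outside $\cK$, Lemma \ref{lem:out} and \eqref{good2} give
\[
\int_{\cG\setminus\cK}(|u'|^2+\lambda u^2)\,dx\le C_\cG(1+\sqrt{2\Lambda})(1+2\nu\sqrt\Lambda)\le3C_\cG\nu\Lambda+C\sqrt\Lambda.
\]
Inserting these bounds in \eqref{identity}, we find
\[
\Lambda\mu/2\le(4nN+3C_\cG)\,\nu\Lambda+C\sqrt\Lambda.
\]
For large $\Lambda$ this contradicts \eqref{nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Since $8aL\mu<1$, there are $s>0$ and $\mu'>\mu$ such that
\[
2\alpha:=\frac\tau2-L\max_{[0,s]}F>0,\qquad\text{where }\tau:=\frac{s^4}{4\mu'}.
\]
Let $\gamma_0$ be given by Lemma \ref{lem:maps} with $k=1$. Take $\sigma$ from Proposition \ref{prop:key} with $N=4$, larger than $s$ and than $\max_t\|\gamma_0(t)\|_{L^\infty}$.

We claim that, for small $\eps$, $\Phi_\eps^+(u)\ge\alpha$ whenever $\|u'\|_2^2=\tau$. If $\|u\|_2^2\le\mu'$, then $|u|\le s$ by \eqref{GN2}, so $\Phi_\eps^+(u)\ge2\alpha-o(1)$ uniformly. If $\|u\|_2^2>\mu'$, then $\Phi_\eps^+(u)\ge(\mu'-\mu)^3/\eps-C$. This proves the claim.

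Every path from $0$ to $\gamma_0(1)$ meets $\{\|u'\|_2^2=\tau\}$, and $\Phi_\eps^+\circ\gamma_0\to E\circ\gamma_0$ uniformly on $[0,1]$. We apply Theorem \ref{thm:index} with $D=[0,1]$ and $D_0=\{0,1\}$. For small $\eps$ it gives a critical point of Morse index at most $1$, at a level in $[\alpha,\max E\circ\gamma_0+1]$. By Proposition \ref{prop:limit} there is a $(\sigma,4)$-solution $(u,\lambda)$ with $u\ge0$ and $E(u)\ge\alpha$. By Proposition \ref{prop:key} it solves \eqref{nls}.

At a zero of $u$ all its derivatives along edges vanish, since $u\ge0$ and the Kirchhoff conditions hold. Near such a point $u''\le Cu$, by the assumption on $f$ at the origin. Gronwall's lemma then shows that $u$ vanishes in a neighbourhood. Since $\cG$ is connected and $E(u)>0$, we conclude that $u>0$. Now \eqref{H} excludes $\lambda=0$. Hence $\lambda>0$ and $\|u\|_2^2=\mu$.
\end{proof}

For sign-changing solutions, $\lambda=0$ is excluded in a different way. The next lemma adapts to general $f$ an idea from \cite{CGJT}: at bounded frequency, a large first integral forces a large mass.

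\begin{lemma}\label{lem:freq}
Assume \eqref{S}. For every $\Lambda_0>0$ there is $E_0$, independent of $\sigma$ and $N$, such that every $(\sigma,N)$-solution with $\lambda\le\Lambda_0$ satisfies $E(u)\le E_0$.
\end{lemma}

\begin{proof}
Let $\rho^2=13\mu/\ell$. Suppose that $h=h_\edge$ is so large that $2\rho\sqrt{2/h}\le\ell/4$ and, by \eqref{first}, $h/2\le|u'|^2\le2h$ on $\edge\cap\{|u|\le\rho\}$. Then $u$ is strictly monotone on each component $I$ of $\edge\cap\{|u|<\rho\}$, and $|I|\le2\rho\sqrt{2/h}$. If $I$ contains no endpoint of $\edge$, then $u$ runs through $(-\rho,\rho)$ on $I$, so that
\[
\int_Iu^2\,dx\ge\frac{2\rho^3}{3\sqrt{2h}}\ge\frac{\rho^2}6|I|.
\]
The other components, at most two, have total length at most $\ell/2$. Hence $\int_\edge u^2\ge\rho^2\ell/12>\mu$, which is impossible. Therefore $h_\edge\le C$, with $C$ independent of $\sigma$ and $N$.

By Lemma \ref{lem:equiv} there is $s_1>\sqrt{\mu/\ell}$ with $\Lambda_0s_1^2-2F(s_1)+C<0$. By \eqref{first}, $|u|\ne s_1$ on $\cK$. Since $|u|<s_1$ somewhere on each edge of $\cK$, we have $|u|<s_1$ on $\cK$. Now \eqref{first} and Lemma \ref{lem:out} bound $\|u'\|_2$, and hence $E(u)$.
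\end{proof}

The converse statements rest on the following observation.

\begin{lemma}\label{lem:small}
If $|F(s)|\le A(1+s^6)$ for all $s$, there is $\mu_0>0$ such that every solution of \eqref{nls} with $\lambda\ge0$ and $\|u\|_2^2<\mu_0$ satisfies $|u|<1$ on $\cG$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:out}, the maximum $m$ of $|u|$ is attained on an edge $\edge\subset\cK$, at a point where $u'=0$. If $m\ge1$, then on $\edge$
\[
|u'|^2=\lambda(u^2-m^2)+2F(m)-2F(u)\le8Am^6.
\]
Hence $|u|\ge m/2$ on an interval of length $c/m^2$, where $c=\frac12\min\{\ell,(8A)^{-1/2}\}$. This gives $\|u\|_2^2\ge c/4=:\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Assume \eqref{S}. For $k\ge2$ choose points $y_1,\dots,y_{k-1}\in\cK$ such that every point of $\cK$ is within distance $1/\tau_k$ of one of them, where $\tau_k\to+\infty$. Set
\[
Z_k=\{u\in H^1(\cG):\ u(y_1)=\dots=u(y_{k-1})=0,\ \|u'\|_2^2=\tau_k\},\qquad b_k=\frac{\tau_k}2-L\max_{[0,1]}|F|-1.
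\]
Functions in $Z_k$ satisfy $|u|\le1$ on $\cK$.

Fix $k$ with $b_k>1$, and let $\gamma_0$ be given by Lemma \ref{lem:maps} with $\tau=\tau_k$. Choose $\eta\in(0,1)$ such that $E(\gamma_0(t))<1$ and $\|\gamma_0(t)'\|_2^2<\tau_k$ for $t\in\eta Q$. Set $D=\overline{Q\setminus\eta Q}$ and $D_0=\partial D$. Take $\sigma>1$ from Proposition \ref{prop:key} with $N=k+3$, larger than $\max_t\|\gamma_0(t)\|_{L^\infty}$. For small $\eps$ we have $\Phi_\eps\ge b_k$ on $Z_k$ and $\Phi_\eps\circ\gamma_0<1$ on $D_0$.

Let $\gamma\in C(D,H^1(\cG))$ be odd and equal to $\gamma_0$ on $D_0$, and extend it by $\gamma_0$ to $\eta Q$. The set $O=\{t\in Q:\|\gamma(t)'\|_2^2<\tau_k\}$ is a bounded symmetric open neighbourhood of $0$ in $\R^k$. Its boundary lies in $D$, and $\|\gamma(t)'\|_2^2=\tau_k$ there. By the Borsuk--Ulam theorem, the odd map $t\mapsto(\gamma(t)(y_i))_i\in\R^{k-1}$ vanishes somewhere on $\partial O$. Hence $\gamma(D)$ meets $Z_k$.

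Theorem \ref{thm:index} thus gives a critical point of $\Phi_\eps$ with Morse index at most $k$, at a level in $[b_k,\max E\circ\gamma_0+1]$. By Propositions \ref{prop:limit} and \ref{prop:key} there is a $(\sigma,k+3)$-solution $(u_k,\lambda_k)$ which solves \eqref{nls} and has $E(u_k)\ge b_k$. Since $b_k\to+\infty$, Lemma \ref{lem:freq} gives $\lambda_k\to+\infty$. In particular $\|u_k\|_2^2=\mu$ for all large $k$.

Conversely, suppose that \eqref{lower} holds and \eqref{S} fails. By Lemma \ref{lem:equiv}, the hypothesis of Lemma \ref{lem:small} is satisfied. Solutions with $\lambda\ge0$ and mass below $\mu_0$ then have $|u|<1$ and $\|u'\|_2^2\le\int_\cK f(u)u\le L\max_{[0,1]}|f|$. Their energies are therefore bounded.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:sharp}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graph has a half-line, so \eqref{H} holds. Since $f(s)=o(s^3)$, we have $a=0$ and $f(s)/s\to0$. By Lemma \ref{lem:equiv} and Theorems \ref{thm:pos} and \ref{thm:mult}, (a) implies both (b) and (c). Each of these implies (d).

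Suppose that (a) fails, so that Lemma \ref{lem:small} applies. Let $u\ne0$ be a solution with $\lambda\ge0$ and mass below $\mu_0$. Then $|u|<1$, and $f(s)s\le Cs^4$ for $|s|\le1$. Arguing as in \cite{ST}, we obtain from \eqref{GN2}
\[
0<\|u'\|_2^2\le\int_\cK f(u)u\,dx\le4CL\|u\|_2^2\|u'\|_2^2.
\]
Thus $\|u\|_2^2\ge1/(4CL)$, and (d) fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Let $u$ be a positive solution, and set $b=u(0)$ and $m=\max u$. Then $\lambda>0$, and $|u'|=\sqrt\lambda\,u$ outside $\cK$. The constant in \eqref{first} is therefore $h=2F(u(0))=2F(u(L))>0$, so $u(L)=b$. On $\cK$,
\[
\frac{|u'|^2}{u^2}=\lambda-\frac{u^2}2-\frac2pu^{p-2}+\frac h{u^2}.
\]
The right-hand side has negative derivative with respect to $u$, and vanishes at $u=m$. Hence $u$ increases from $b$ to $m$ and then decreases to $b$, with $|u'|^2\ge\frac2pu^2(m^{p-2}-u^{p-2})$. Changing variables, we get
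\[
\int_\cK u^2\,dx\le\min\{Cm^{3-p/2},Lm^2\},
\]
which is bounded independently of $m$.

The mass outside $\cK$ equals $b^2/\sqrt\lambda$. Integrating the equation gives $2\sqrt\lambda\,b+\lambda\int_\cK u=\int_\cK f(u)$. Since $u\ge b$ on $\cK$, it follows that $b^2+b^{p-2}\le\lambda+2\sqrt\lambda/L$. Considering $\lambda\le1$ and $\lambda\ge1$ separately, we obtain $b^2\le C\sqrt\lambda$.

\smallskip
(ii) Let $\psi\in H^1(\cG)$ be positive and harmonic outside $\cK$, with $\min_\cK\psi=1$. Suppose that there is a sequence of solutions $u$ with the stated properties and masses $\mu\to+\infty$, and let $m=\max_\cK u$. Testing with $(u-m\psi)^+$ gives $u\le m\psi$, so $m\to+\infty$. Testing with $u$ gives $\lambda\mu\le\int_\cK u^p$, so $\lambda\le m^{p-2}$.

Let $x_0\in\cK$ be a maximum point. Along an edge of $\cK$, the function $v(y)=u(x_0+m^{1-p/2}y)/m$ solves
\[
v''=\lambda m^{2-p}v-v^{p-1},\qquad v(0)=1,\quad v'(0)=0,
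\]
and is positive on intervals of diverging length starting at $0$. The solution of $v''=-|v|^{p-2}v$ with these initial data changes sign. By continuous dependence, $\lambda\ge cm^{p-2}$ eventually, for some $c>0$.

On $\cK$ we have $0<u\le m$ and $|u''|\le m^{p-1}$, whence $|u'|\le Cm^{p/2}$. The bound on the number of intervals of monotonicity and Lemma \ref{lem:out} then give $\|u'\|_2^2\le Cm^{1+p/2}$. Since $E(u)>0$,
\[
cm^{p-2}\mu\le\int_\cK u^p\,dx<\frac p2\|u'\|_2^2\le Cm^{1+p/2}.
\]
Thus $\mu\le Cm^{3-p/2}\to0$, a contradiction.

\smallskip
(iii) A positive function $\psi$ harmonic outside $\cK$ is affine on the edges outside $\cK$, and discrete harmonic at the vertices outside $\cK$. If $d\le2$, recurrence of the simple random walk gives $\psi\ge\min_\cK\psi$, so $\psi\notin L^2(\cG)$.

If $d\ge3$, let $G$ be the Green function of $\mathbb{Z}^d$ with pole at a vertex of $\cK$, extended affinely to the edges. It is comparable to $|x|^{2-d}$ at infinity \cite[Chapter 4]{LL}. For $d\ge5$ it belongs to $H^1(\cG)$, and \eqref{H} fails. For $d=3,4$ it is not in $L^2(\cG)$. The maximum principle gives $\psi\ge cG$ for some $c>0$, so \eqref{H} holds.
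\end{proof}

\end{document}
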